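# The dynamics of the interface in infinite rate mutually catalytic branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klenke and Oeler [*Ann. Probab.* **38** (2010) 479–497] started the infinite rate mutually catalytic branching process (IMUB) on $\mathbb Z$ with one type on each half-line. They conjectured that the types remain separated by a single point $b_t$, and they posed the problem of finding the dynamics of this interface. We prove the conjecture and compute the action that governs the large deviations of the path of $b$, for all increasing events. This action is not the Brownian one. Besides following a curve at the Brownian price, the interface can follow a square root arc, which has infinite energy, at twice the Brownian price of its chord. As a consequence, $b$ obeys the classical law of the iterated logarithm, but not Strassen's functional law.

A main tool is an exact formula: the ratio of the populations at two sites is distributed according to the harmonic measure of the quadrant.

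## 1. Introduction and main results

### 1.1. Background and motivation

In the model of Dawson and Perkins [6], two populations migrate on a lattice, and each branches at a rate proportional to the local size of the other. On $\mathbb Z$, it is given by

$$dY_{j,t}(k)=\mathcal AY_{j,t}(k)\,dt+\big(\gamma Y_{1,t}(k)Y_{2,t}(k)\big)^{1/2}dW_{j,t}(k),\qquad k\in\mathbb Z,\ j=1,2,\tag{1.1}$$

where $\mathcal A$ generates simple random walk and the $W_j(k)$ are independent Brownian motions. In the long run, the types segregate. Klenke and Mytnik [9, 10] constructed the limit $\gamma\to\infty$, called IMUB, in which each site carries at most one type.

Klenke and Oeler [11] gave a second construction and found the law of a single coordinate. They then considered type 1 on the left and type 2 on the right. They conjectured that the types stay separated by one point $b_t$, predicted that $b$ oscillates between $-\infty$ and $\infty$, and asked for its dynamics.

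Most later work concerns the symbiotic model of Etheridge and Fleischmann [7], in which $W_1$ and $W_2$ have correlation $\varrho$. For the stepping stone model, where $\varrho=-1$, Tribe [16] showed that the interface is asymptotically a Brownian motion. For $\varrho>-1$, the total population size is random, and the interface moves in an environment of its own making. On the real line, its displacement grows at most linearly [7], and at most like $\sqrt{t\log t}$ if $\varrho$ is close to $-1$ [2]. For $\varrho<0$, Blath, Hammer and Ortgiese [3] constructed a scaling limit. Hammer and Ortgiese [8] showed that this limit keeps the types ordered and has a one-point interface at fixed times; they list the conjecture of [11] as open. The construction of the limit needs second moments, which IMUB lacks, and it gives no explicit law of motion (see the survey [4]).

The aim of this paper is to find such a law for IMUB at the level of large deviations. The heuristics are as follows. Measure time in units of $T$, space in units of $\sqrt{\lambda T}$, and population sizes on the scale $e^{\lambda h}$. The smoothed populations are nonnegative martingales, so raising one of them by the factor $e^{\lambda\Delta}$ has probability about $e^{-\lambda\Delta}$. By steadily replenishing its thinning front in this way, type 1 can advance at the same price as a Brownian motion.

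There is a second mechanism. Type 1 can also grow far beyond the ambient level. Since it needs its catalyst to grow along with it, a gain of $e^{\lambda\Delta}$ now has probability $e^{-2\lambda\Delta}$. The mass thus created spreads by the heat flow and drives the interface along the curve $\sqrt{2\Delta t}$ at no further cost. We show that the optimal way to invade is always a combination of these two mechanisms.

We use three ideas from elsewhere. The holomorphic identities in Section 2 come from Mytnik's self-duality [13], in the form given in [11]. The fact that suitable holomorphic maps preserve Cauchy laws is classical; see [12, 1]. The variational formula (4.9) is of the kind used by Das, Dauvergne and Virág [5] for the directed landscape.

### 1.2. The infinite rate branching process

Let $\mathcal Af(k)=\frac12f(k+1)+\frac12f(k-1)-f(k)$. Denote by $a_t(k)$ the transition probabilities of this walk from $0$ to $k$, and by $(\mathcal S_t)$ its semigroup. We identify $\mathbb R^2$ with $\mathbb C$ and write the process as $Z=X_1+iX_2$. Let $\mathbb K$ be the closed upper right quadrant, and put

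$$E_1=(0,\infty),\qquad E_2=i(0,\infty),\qquad E=E_1\cup E_2\cup\{0\}.$$

For $w\in\mathbb K$, let $Q_w$ be the law of planar Brownian motion, started at $w$, when it first hits $E$.

The state space is $\mathbb L=\{z\in E^{\mathbb Z}:\sum_ke^{-|k|}|z(k)|<\infty\}$. For $x,y\in\mathbb R^2$, let $x\diamond y=-(x_1+x_2)(y_1+y_2)+i(x_1-x_2)(y_1-y_2)$. For configurations, let $\langle\!\langle z,y\rangle\!\rangle=\sum_kz(k)\diamond y(k)$ and $H(z,y)=\exp\langle\!\langle z,y\rangle\!\rangle$.

Parts (a) and (b) of the following theorem are Theorems 1.1 and 1.3 of [10]. Part (c) is Theorem 2 of [11].

**Theorem 0.** (a) *For each $z\in\mathbb L$, there is a càdlàg $\mathbb L$-valued process $Z$ with $Z_0=z$, unique in law, such that*

$$H(Z_t,y)-\int_0^t\langle\!\langle\mathcal AZ_s,y\rangle\!\rangle H(Z_s,y)\,ds$$

*is a martingale for every finitely supported $y\in E^{\mathbb Z}$. It is a strong Markov process.*

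(b) *The martingales $M_t(k)=Z_t(k)-z(k)-\int_0^t\mathcal AZ_s(k)\,ds$ are compensated integrals with respect to one Poisson point process, and no two of them jump at the same time. If $Z_{t-}(k)\in E_1$, then this coordinate jumps to $yZ_{t-}(k)$ at rate*

$$\frac{\mathcal AX_{2,t-}(k)}{X_{1,t-}(k)}\,\nu(dy),$$

*where $\nu$ is a $\sigma$-finite measure on $E$ with $\nu(E_2)=2/\pi$. The same holds with the types exchanged.*

(c) *For every finitely supported $\phi:\mathbb Z\to[0,\infty)$, we have $\mathbf E[Q_{\langle Z_t,\phi\rangle}]=Q_{\langle\mathcal S_tz,\phi\rangle}$.*

From now on, we fix $u,v>0$ and let

$$z(k)=u\quad\text{for }k<0,\qquad z(k)=iv\quad\text{for }k\ge0.$$

Let $(\mathcal F_t)$ be the augmented filtration of $Z$. We write $z_t=\mathcal S_tz$ and $Z^t_s=\mathcal S_{t-s}Z_s$ for $s\le t$. The letters $c$ and $C$ denote positive constants that may depend on $u$ and $v$. Note that $c\le|z_t(k)|\le C$.

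### 1.3. The main results

We first confirm the conjecture of [11].

**Proposition 1.1.** *Almost surely, for every $t\ge0$ there is a $b_t\in\mathbb Z$ such that $Z_t(k)\in E_1$ for $k<b_t$ and $Z_t(k)\in E_2$ for $k\ge b_t$. The path $b$ has finitely many jumps in bounded intervals. With*

$$R_t=|Z_t(b_t)/Z_t(b_t-1)|,$$

*it jumps by $-1$ at rate $R_t/\pi$ and by $+1$ at rate $1/(\pi R_t)$.*

We now define the action. A *link* with base $(s,x)$ is a nondecreasing function $\gamma:[s,1]\to\mathbb R$ with $\gamma(s)=x$. There are two kinds of links.

(i) A *run* is absolutely continuous and has the price $\frac12\int_s^1\dot\gamma^2$.

(ii) An *outbreak* of height $\Delta>0$ is given by $\gamma(t)=x+\sqrt{2\Delta(t-s)}$ and has the price $2\Delta$.

A *plan* is a finite sequence of links. Its *front* $F$ is the pointwise maximum of $0$ and of the links, each on its own domain. We require that each base $(s,x)$ satisfy $x\le F'(s)$, where $F'$ is the front of the preceding links. Thus $F$ is continuous and nondecreasing, with $F(0)=0$. The price of a plan is the sum of the prices of its links.

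A *barrier* is an upper semicontinuous function $f:[0,1]\to[-\infty,\infty)$. Define

$$J(f)=\lim_{\varepsilon\downarrow0}\ \inf\{\text{price of a plan whose front satisfies }F\ge f-\varepsilon\}.\tag{1.2}$$

Let $\lambda=\lambda_T\to\infty$ with $\lambda\le\log T$, and put

$$b^T(s)=b_{sT}/\sqrt{\lambda T},\qquad s\in[0,1].$$

A set $\Gamma$ of càdlàg paths is *increasing* if $f\in\Gamma$ and $f'\ge f$ imply $f'\in\Gamma$. Let $\Gamma^\circ$ and $\bar\Gamma$ be the sets of continuous paths in its interior and in its closure, for the uniform norm. Our main result is the following.

**Theorem 1.** (a) *For every measurable increasing set $\Gamma$,*

$$-\inf_{\Gamma^\circ}J\le\liminf_{T\to\infty}\frac1\lambda\log\mathbf P[b^T\in\Gamma]\le\limsup_{T\to\infty}\frac1\lambda\log\mathbf P[b^T\in\Gamma]\le-\inf_{\bar\Gamma}J.$$

(b) *For every barrier $f$ with $f(0)<0$,*

$$\lim_{T\to\infty}\frac1\lambda\log\mathbf P\big[b^T(s)\ge f(s)\text{ for all }s\in[0,1]\big]=-J(f).$$

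Decreasing events are covered as well, since $-b$ is the interface of the model with $u$ and $v$ exchanged. We do not treat events that confine the path from both sides.

If only runs were allowed, Theorem 1 would be Schilder's theorem [14] for increasing events. Outbreaks make the action nonlocal: their price is paid once, and the interface can return to the arc at any later time. The difference is visible in almost every path.

**Corollary 1.2.** *Let $f$ be a barrier with $f(0)<0$. Almost surely, the set of $T$ such that*

$$b_{sT}\ge f(s)\sqrt{T\log\log T}\qquad\text{for all }s\in[0,1]$$

*is unbounded if $J(f)<1$ and bounded if $J(f)>1$. In particular, almost surely,*

$$\limsup_{t\to\infty}\frac{b_t}{\sqrt{2t\log\log t}}=-\liminf_{t\to\infty}\frac{b_t}{\sqrt{2t\log\log t}}=1\tag{1.3}$$

*and*

$$\lim_{\varepsilon\downarrow0}\ \limsup_{T\to\infty}\ \inf_{\varepsilon T\le t\le T}\frac{b_t}{\sqrt{2t\log\log T}}=\frac1{\sqrt2}.\tag{1.4}$$

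For Brownian motion, (1.3) holds too, but by Strassen's theorem [15] the limit in (1.4) is $0$. Hence $b$ cannot be coupled with any constant multiple of a Brownian motion to within $o(\sqrt{t\log\log t})$.

To prove Theorem 1, we need to control the environment seen from the interface. This is done by an exact formula, which extends the one-site law of [11] to several sites.

**Theorem 2.** *Let $k_1>k_2>\dots>k_m$, and define*

$$\Pi(y)=\frac{y(k_1)\,y(k_3)\cdots}{y(k_2)\,y(k_4)\cdots}.$$

*For $s\le t$, the conditional law of $\Pi(Z_t)$ given $\mathcal F_s$ is $Q_{\Pi(Z^t_s)}$.*

For example, it gives the joint law of the interface and its jump rates. With $w_{t,k}=z_t(k)/z_t(k-1)$, we have for $t,r>0$

$$\mathbf P[b_t=k,\ R_t>r]=\frac1\pi\arg(r^2+w_{t,k}^2),\qquad\lim_{t\to\infty}\mathbf P[R_t>r]=\frac1{1+r^2}.\tag{1.5}$$

### 1.4. Outline

In Section 2, we prove Proposition 1.1 and Theorem 2. In Section 3, we deduce Gaussian bounds for the increments of $b$. In Section 4, we describe the limit points of the process on the exponential scale. Sections 5 and 6 contain the upper and the lower bound. Section 7 completes the proofs of Theorem 1 and Corollary 1.2.

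## 2. The harmonic measure $Q$

### 2.1. Linear functionals

If $w$ is in the interior of $\mathbb K$, the image of $Q_w$ under $y\mapsto y^2$ is the Cauchy law with density $\pi^{-1}\operatorname{Im}(w^2)|\xi-w^2|^{-2}$. Hence, whenever the arguments are defined,

$$Q_w(y\in E_2,|y|>r)=\frac1\pi\arg(r^2+w^2),\qquad Q_w(y\in E_1,|y|>r)=\frac1\pi\arg(r^2-\bar w^2).\tag{2.1}$$

In particular, $Q_w(E_2)=\frac2\pi\arg w$, and so

$$Q_w(E_2)\le\frac{\operatorname{Im}w}{|w|},\qquad\frac2\pi\frac{\operatorname{Re}w}{|w|}\le Q_w(E_1)\le\frac{\operatorname{Re}w}{|w|}.\tag{2.2}$$

**Lemma 2.1.** *Let $w\in\mathbb K\setminus\{0\}$.*

(i) *We have $\int f\,dQ_w=f(w)$ for $f(y)=y^\alpha$ with $|\operatorname{Re}\alpha|<2$, for $f(y)=\log y$ and for $f(y)=\log^2y$.*

(ii) *The functions $y^{i\xi}$, $\xi\in\mathbb R$, determine probability measures on $E_1\cup E_2$.*

(iii) *For $|q|<2$, we have $\int|y/w|^q\,\mathbf 1_{\{|y/w|\notin[1/2,2]\}}\,Q_w(dy)\le C_q\arg w$.*

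*Proof.* (i) As functions of $\zeta=y^2$, these are holomorphic in the upper half-plane and of order $|\zeta|^\theta+|\zeta|^{-\theta}$ for some $\theta<1$. So they are the Poisson integrals of their boundary values.

(ii) Given $\mu$, let $\hat\mu_j(\xi)=\int_{E_j}|y|^{i\xi}\mu(dy)$. The integral of $y^{i\xi}$ is $\hat\mu_1(\xi)+e^{-\pi\xi/2}\hat\mu_2(\xi)$. The complex conjugate of the integral of $y^{-i\xi}$ is $\hat\mu_1(\xi)+e^{\pi\xi/2}\hat\mu_2(\xi)$. Together, these determine $\hat\mu_1$ and $\hat\mu_2$.

(iii) By scaling, let $|w|=1$. For $|\xi|\notin[1/4,4]$, the Cauchy density is at most $C\arg w\,(1+|\xi|)^{-2}$. ∎

**Lemma 2.2.** *Let $\phi\ge0$ be finitely supported and nonzero. For $s<t$, put $N=\langle Z_t,\phi\rangle$ and $w=\langle Z^t_s,\phi\rangle$. Then $N,w\ne0$ almost surely, and, conditionally on $\mathcal F_s$,*

$$\mathbf E[N]=w,\qquad\mathbf E[\log|N/w|]=0,\qquad\mathbf E[|N/w|^q]\le C_q\quad(|q|<2),\tag{2.3}$$

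$$\mathbf E[\log^2|N/w|]\le\tfrac\pi2\min\big(\arg w,\tfrac\pi2-\arg w\big).\tag{2.4}$$

*Proof.* By Theorem 0(c), $\mathbf P[N=0]\le Q_{\langle z_t,\phi\rangle}(\{0\})=0$. The same applies at time $s$, so $w\ne0$.

By the Markov property, $\mathbf E[Q_N\mid\mathcal F_s]=Q_w$. Hence $\mathbf E[f(N)\mid\mathcal F_s]=f(w)$ for the functions in Lemma 2.1(i). This gives (2.3), because $|y|^q\le C_q\operatorname{Re}(e^{-i\pi/4}y)^q$ on $\mathbb K$.

It also shows that $\log(N/w)$ and its square have conditional mean zero. Thus the left side of (2.4) equals the conditional variance of $\arg N$. This variable takes values in $[0,\pi/2]$ and has conditional mean $\arg w$. ∎

### 2.2. The single interface

*Proof of Proposition 1.1.* Since $a_\tau(0)\ge e^{-\tau}$, (2.3) gives

$$\mathbf E[\log|Z_t(k)|\mid\mathcal F_s]=\log|Z^t_s(k)|\ge\log|Z_s(k)|-(t-s).$$

So $\log|Z_t(k)|+t$ is a submartingale. By Doob's inequality, $\inf_{t\le T}|Z_t(k)|>0$ almost surely. (That coordinates do not hit $0$ was conjectured in [10].) As the paths are càdlàg, each site changes its type only finitely often in $[0,T]$, and only by jumps.

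By Theorem 0(b), the compensator of the number of jumps of site $k$ from $E_1$ to $E_2$ in $[0,T]$ is at most

$$\sup_{t\le T}\big(X_{2,t}(k-1)+X_{2,t}(k+1)\big)\int_0^T|Z_t(k)|^{-1}dt.$$

The integral has bounded mean, by (2.3). The supremum tends to $0$ in probability as $k\to-\infty$, by Doob's inequality for the submartingales $e^tX_{2,t}(k\pm1)$. So the probability that site $k$ changes type in $[0,T]$ tends to $0$ as $k\to-\infty$, and likewise as $k\to\infty$. Hence, almost surely, there are sites arbitrarily far out on both sides that keep their type.

Between two such sites, there are finitely many changes of type. They occur one at a time, and only at sites with a neighbor of the other type. In an ordered configuration, the only such sites are $b-1$ and $b$, and changing either of them preserves the order. The rates are read off from Theorem 0(b). ∎

Together with Theorem 0(c), this gives

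$$\mathbf P[b_t\le k\mid\mathcal F_s]=\tfrac2\pi\arg Z^t_s(k).\tag{2.5}$$

In particular, $\arg Z^t_s(k)$ is nondecreasing in $k$.

### 2.3. Ratios and correlations

*Proof of Theorem 2.* Let $\omega=e^{-i\pi/4}$. The function $y\mapsto e^{-\omega y}$ is bounded and holomorphic on $\mathbb K$. So Theorem 0(c) gives, for $\phi_1,\dots,\phi_m\ge0$,

$$\mathbf E\Big[\prod_je^{-\omega\phi_jZ_t(k_j)}\,\Big|\,\mathcal F_s\Big]=\prod_je^{-\omega\phi_jZ^t_s(k_j)}.$$

Integrate against $\prod_j\Gamma(\alpha_j)^{-1}\phi_j^{\alpha_j-1}e^{-\varepsilon\phi_j}d\phi_j$, where $\operatorname{Re}\alpha_j>0$. This yields the same identity for the function $\prod_j(\omega y(k_j)+\varepsilon)^{-\alpha_j}$. Let $\alpha_j\to(-1)^ji\xi$ and then $\varepsilon\to0$. By bounded convergence, the identity holds for $\prod_jy(k_j)^{(-1)^{j+1}i\xi}$.

By (2.5), the alternating sum $\sum_j(-1)^{j+1}\arg Z^t_s(k_j)$ lies in $[0,\pi/2]$. For $s=t$, it equals $0$ or $\pi/2$. Hence $\Pi(Z^t_s)\in\mathbb K$, $\Pi(Z_t)\in E_1\cup E_2$, and

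$$\mathbf E[\Pi(Z_t)^{i\xi}\mid\mathcal F_s]=\Pi(Z^t_s)^{i\xi}.$$

Now apply Lemma 2.1(i) and (ii). ∎

The event $\{b_t=k\}$ equals $\{Z_t(k)/Z_t(k-1)\in E_2\}$. So the first formula in (1.5) follows from (2.1). The second one follows from the first, since $\sup_k|w_{t,k}-1|\to0$ and $\sum_k\arg w_{t,k}=\pi/2$.

**Lemma 2.3.** *For $j<l$ and $s\le t$, we have*

$$\mathbf E[X_{1,t}(j)X_{2,t}(l)\mid\mathcal F_s]\le\operatorname{Re}Z^t_s(j)\,\operatorname{Im}Z^t_s(l).$$

*Proof.* By variation of constants,

$$Z^t_s(j)=z_t(j)+\sum_k\int_0^sa_{t-r}(j-k)\,dM_r(k).$$

Until $b$ leaves a given bounded set, only finitely many terms are nonzero. So $Z^t(j)$ and $Z^t(l)$ are purely discontinuous local martingales. At any time, their jumps are real multiples of the same complex number. Hence the bracket of $\overline{Z^t(j)}$ and $Z^t(l)$ is real, and

$$\operatorname{Im}\big(\overline{Z^t_s(j)}\,Z^t_s(l)\big),\qquad s\le t,$$

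is a local martingale. By (2.5) it is nonnegative, hence a supermartingale. It equals $X_{1,t}(j)X_{2,t}(l)$ at $s=t$, and it is at most $\operatorname{Re}Z^t_s(j)\operatorname{Im}Z^t_s(l)$. ∎

## 3. Increments of the interface

Nothing keeps the population at the interface of order one. However, Theorem 2 controls its ratios on all scales. For $t\ge0$ and $L\in\mathbb N$, let

$$\mu_j=\frac1L\sum_{k=jL}^{(j+1)L-1}|Z_t(b_t+k)|,\qquad j\in\mathbb Z.$$

**Lemma 3.1.** *Uniformly in $t$ and $L$, we have $\mathbf E[(\mu_j/\mu_{j'})^{3/2}]\le C(1+|j-j'|)$.*

*Proof.* Fix $l\in\mathbb Z$, and let $r_k=|Z_t(k+l)/Z_t(k)|^{3/2}$. By Theorem 2 and Lemma 2.1(iii), there is a constant $C_0$ such that

$$\mathbf E[r_k;\,r_k>C_0]\le C\,|\arg z_t(k+l)-\arg z_t(k)|.$$

The right side sums over $k$ to at most $C|l|$. Hence the sum of $r_k$ over any random set of at most $L$ sites has mean at most $C(L+|l|)$.

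By Jensen's inequality, $(\mu_j/\mu_{j'})^{3/2}$ is at most the average of $|Z_t(k+l)/Z_t(k)|^{3/2}$ over the $L^2$ pairs with $k$ in block $j'$ and $k+l$ in block $j$. There are fewer than $2L$ values of $l$, and each satisfies $|l|\le(1+|j-j'|)L$. ∎

**Proposition 3.2.** *For $t\ge0$ and $\tau\ge1$, we have $\mathbf E[(b_{t+\tau}-b_t)^2]\le C\tau$ and*

$$\mathbf P\Big[\sup_{r\le\tau}|b_{t+r}-b_t|>\xi\sqrt\tau\Big]\le Ce^{-c\xi^2}\qquad\text{for }0\le\xi\le\tau^{1/12}.$$

*Proof.* Let $\tau>0$ be arbitrary and $L=\lceil\sqrt\tau\rceil$. We use the standard bounds

$$La_\tau(k)\le Ce^{-c\min(k^2/L^2,|k|)},\qquad La_\tau(k)\ge c\quad\text{for }|k|<L.$$

Let $m\ge1$ and $w=\mathcal S_\tau Z_t(b_t-m)$. Then $|w|\ge c\mu_{j'}$, where block $j'$ contains the site $b_t-m$. Moreover,

$$\operatorname{Im}w\le C\sum_{j\ge0}e^{-c\min((m/L+j)^2,\ m+jL)}\mu_j.$$

By (2.2), (2.5), Lemma 3.1 and symmetry,

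$$\mathbf P[|b_{t+\tau}-b_t|\ge m]\le Ce^{-c\min(m^2/L^2,\,m)}.\tag{3.1}$$

This gives the first claim. It also gives $\|b_{t+\tau}-b_t\|_q\le C(\sqrt{q\tau}+q)$ for $\tau,q\ge1$.

The expected number of jumps from $b_t-m+1$ to $b_t-m$ during $[t,t+1]$ is at most

$$\int_0^1\mathbf E[R_{t+r};\,b_{t+r}\le b_t-m+1]\,dr.$$

By Hölder's inequality, Lemma 3.1 with $L=1$, and (3.1), this is at most $Ce^{-cm}$. Hence the oscillation of $b$ over a unit interval has $L^q$-norm at most $Cq$.

For $q\ge4$ and $\tau=2^N$, dyadic chaining now gives

$$\Big\|\sup_{r\le\tau}|b_{t+r}-b_t|\Big\|_q\le C\sum_{j=0}^N2^{j/q}\big(\sqrt{q\tau2^{-j}}+q\big)\le C\sqrt{q\tau}+Cq^2\tau^{1/q}.$$

This is at most $C\sqrt{q\tau}$ if $q\le\tau^{1/6}$. Apply Markov's inequality with $q=c\xi^2$. ∎

## 4. The exponential scale

In Sections 4–6, $T$ runs through an arbitrary sequence tending to infinity, and all $o(\cdot)$ terms refer to this limit. We discard the null set on which the almost sure statements above fail.

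### 4.1. The cost of a step

Put $n=\lceil\log\lambda\rceil$ and $\delta=1/n$. The multiples of $\delta$ in $[0,1]$ are called *grid times*. Divide $\mathbb Z$ into blocks of length $L=\lceil\sqrt T\rceil$. We label each block by its left endpoint divided by $\sqrt{\lambda T}$. Let $\bar Z_s(y)$ be the average of $Z_{sT}$ over block $y$. Define the total level and the level of type 1 by

$$h_s(y)=\frac1\lambda\log|\bar Z_s(y)|,\qquad h^1_s(y)=\frac1\lambda\log\operatorname{Re}\bar Z_s(y).$$

Let $d_\tau(y,y')=(y-y')^2/(2\tau)$. Let $\tau\in[\delta,1]$, and let $k$ and $l$ be sites in the blocks $y$ and $y'$. Since $\lambda\le\log T$, the local limit theorem for moderate deviations and Bernstein's bound give, uniformly,

$$La_{\tau T}(k-l)\le\frac{\exp\big(-\lambda[(1-o(1))(d_\tau(y,y')\wedge\lambda)-o(\delta)]\big)}{(1+\sqrt\lambda\,|y-y'|)^2},\tag{4.1}$$

$$La_{\tau T}(k-l)\ge\exp\big(-\lambda[(1+o(1))d_\tau(y,y')+o(\delta)]\big)\qquad\text{if }d_\tau(y,y')\le\lambda.\tag{4.2}$$

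For a grid time $s<1$, let $W_s(y)=\mathbf E[\bar Z_{s+\delta}(y)\mid\mathcal F_{sT}]$. Call block $y$ *near* at step $s$ if $|y-b^T(s)|\le2n^{-1/4}$. The *cost* of step $s$ is

$$c_s=\frac1\lambda\log\max_{y\text{ near}}\ \max\bigg\{\Big|\frac{\bar Z_{s+\delta}(y)}{W_s(y)}\Big|^2,\ \Big|\frac{W_s(y)}{\bar Z_{s+\delta}(y)}\Big|^2,\ \frac{\operatorname{Re}\bar Z_{s+\delta}(y)}{\operatorname{Re}W_s(y)}\bigg\}\ge0.$$

Let $\kappa_T$ be the measure with mass $c_s$ at each grid time $s<1$.

There are at most $C\sqrt\lambda$ near blocks. So (2.3) gives $\mathbf E[e^{\theta\lambda c_s}\mid\mathcal F_{sT}]\le C_\theta\sqrt\lambda$ for every $\theta\in(0,1)$. Since $n\log\lambda=o(\lambda)$, it follows that for each $p>0$ and all grid times $s\le t$,

$$\mathbf P\big[\kappa_T[s,t)>p\mid\mathcal F_{sT}\big]\le e^{-\lambda(p-o(1))}.\tag{4.3}$$

Away from the interface, nothing exceptional happens. Given $m_0\in\mathbb N$ and a grid time $t$, let $G_t\in\mathcal F_{tT}$ be the event that the following two conditions hold.

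(G1) For all integers $m\in[m_0,n]$ and all $r,r'\le t$ with $|r-r'|\le1/m$, we have $|b^T(r)-b^T(r')|\le m^{-1/4}$.

(G2) For each step $s<t$ and each block $y$ that is not near, we have $\big|\log|\bar Z_{s+\delta}(y)/W_s(y)|\big|\le1$. If, in addition, $y<b^T(s)$, then $\arg W_s(y)\le\pi/4$.

**Lemma 4.1.** *For each $K>0$, we can choose $m_0$ such that $\mathbf P[G_1^c]\le e^{-K\lambda}$ for large $T$.*

*Proof.* By Proposition 3.2, (G1) fails with probability at most $\sum_{m\ge m_0}Cme^{-c\lambda\sqrt m}$.

Consider a block $y<b^T(s)$ that is not near, with right endpoint $k$. By (2.4) and Markov's inequality, the conditional probability that (G2) fails there is at most $C\arg W_s(y)$. By (2.5), this is at most $C\,\mathbf P[b_{(s+\delta)T}\le k\mid\mathcal F_{sT}]$. The blocks on the right are treated symmetrically.

Let $D=|b_{(s+\delta)T}-b_{sT}|$. Summing over the blocks gives the bound

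$$C\,\mathbf E\big[1+D/L;\ D\ge n^{-1/4}\sqrt{\lambda T}\big]\le Ce^{-c\lambda\sqrt n},$$

by Proposition 3.2 and the Cauchy–Schwarz inequality. There are $n$ steps. ∎

Put $\chi_s(y)=c_s$ if $y$ is near at step $s$, and $\chi_s(y)=0$ otherwise.

**Lemma 4.2.** *On $G_t$, for each step $s<t$ and each block $y$, there is a block $y'$ such that*

$$h_{s+\delta}(y)\le h_s(y')-(1-o(1))(d_\delta(y,y')\wedge\lambda)+\tfrac12\chi_s(y)+o(\delta).\tag{4.4}$$

*There is also a block $y'$ such that*

$$h^1_{s+\delta}(y)\le h^1_s(y')-(1-o(1))(d_\delta(y,y')\wedge\lambda)+\chi_s(y)+o(\delta).\tag{4.5}$$

*Finally, for every $y'$ with $d_\delta(y,y')\le\lambda$,*

$$h_{s+\delta}(y)\ge h_s(y')-(1+o(1))d_\delta(y,y')-\tfrac12\chi_s(y)-o(\delta).\tag{4.6}$$

*Proof.* By (4.1) and (4.2), these bounds hold without the terms $\chi_s$ if $\bar Z_{s+\delta}$ is replaced by $W_s$. Here the denominator in (4.1) lets us bound the sum over $y'$ by a constant times a single term.

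For near blocks, the claims now follow from the definition of $c_s$. For the other blocks, (4.4) and (4.6) follow from (G2). In (4.5), we use that $\operatorname{Re}\bar Z_{s+\delta}(y)\le C\operatorname{Re}W_s(y)$ on the left of the interface, by (G2), and that $\operatorname{Re}\bar Z_{s+\delta}(y)=0$ on the right, by (G1). ∎

### 4.2. Limit points

A *state* is a pair $(x,\psi)$, where $x\in\mathbb R$ and $\psi:\mathbb R\to[0,\infty)$ is bounded, upper semicontinuous and zero on $(x,\infty)$. A sequence of sample points $\omega_T$ *has the state $(x,\psi)$* at the grid times $s_T$ if $b^T(s_T)\to x$, if $\sup_yh_{s_T}(y)$ is bounded above, and if for every $y\in\mathbb R$:

(S1) $\limsup h_{s_T}(y_T)\le\psi(y)$ for all sequences $y_T\to y$;

(S2) $\liminf h_{s_T}(y_T)\ge\psi(y)$ for some sequence $y_T\to y$, and for $y\le x$ this holds with $h^1$ in place of $h$.

It suffices to check this along a subsequence of every subsequence. The statement about $h^1$ is automatic for $y<x$. If $\psi$ is continuous, it follows for $y=x$ by a diagonal argument. At time $0$, every sequence has the state $(0,0)$.

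For $\tau>0$, put

$$\Phi_\tau(y)=\max_{y'\le x}\big[\psi(y')-d_\tau(y,y')\big].\tag{4.7}$$

This function is strictly decreasing on $[x,\infty)$. Its positive part $\Phi^+_\tau(y)$ is the maximum of the same expression over all $y'\in\mathbb R$.

Suppose that the state at $s_T$ is $(x,\psi)$, that $\tau_T\to\tau>0$, and that $k_T/\sqrt{\lambda T}\to y\ge x$. By (4.1) and (4.2), $w=\mathcal S_{\tau_TT}Z_{s_TT}(k_T)$ satisfies

$$\operatorname{Re}w\ge e^{\lambda(\Phi_\tau(y)-o(1))},\qquad\operatorname{Im}w\ge e^{-o(\lambda)},\qquad|w|\le e^{\lambda(\Phi^+_\tau(y)+o(1))}.\tag{4.8}$$

Now let $s_T\le t_T$ be grid times converging to $s\le t$. Let $\omega_T\in G_{t_T}$ have the state $(x,\psi)$ at $s_T$, and assume that $\kappa_T[s_T,t_T)$ is bounded. By (G1), along a subsequence, $b^T(\cdot\wedge t_T)$ converges uniformly to a continuous function $\beta$. We may also assume that the restriction of $\kappa_T$ to $[s_T,t_T)$ converges weakly to a measure $\kappa$ on $[s,t]$. We call $(\beta,\kappa)$ a *limit point*.

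By a *path* we mean an absolutely continuous function $\pi$. Let $\mathcal E_{r,r'}(\pi)=\frac12\int_r^{r'}\dot\pi^2$, and let $\kappa_\pi$ be the restriction of $\kappa$ to the set of times at which $\pi=\beta$. For $r\in[s,t]$, define

$$g(r,y)=\sup\big\{\psi(\pi(s))+\tfrac12\kappa_\pi[s,r]-\mathcal E_{s,r}(\pi):\ \pi(r)=y\big\}.\tag{4.9}$$

Paths with bounded energy and bounded endpoints form a relatively compact set. Under uniform convergence, the energy is lower semicontinuous, and $\kappa_\pi(B)$ is upper semicontinuous for every Borel set $B$. Hence the supremum is attained, and $g$ is nonnegative, bounded and upper semicontinuous.

**Proposition 4.3.** *Let $(\beta,\kappa)$ be a limit point, and let $r_T\in[s_T,t_T]$ be grid times converging to $r$. Along the subsequence, the following hold.*

(a) *The levels $\sup_yh_{r_T}(y)$ are bounded above, and $\limsup h_{r_T}(y_T)\le g(r,y)$ whenever $y_T\to y$.*

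(b) *For every affine path $\pi$, there are $y_T\to\pi(r)$ with*

$$\liminf h_{r_T}(y_T)\ge\psi(\pi(s))-\mathcal E_{s,r}(\pi)-\tfrac12\kappa_\pi[s,r].$$

(c) *If $r>s$, there is a path $\pi$ with $\pi(s)\le x$ and $\pi(r)=\beta(r)$ such that*

$$\mathcal E_{s,r}(\pi)\le\psi(\pi(s))+\kappa_\pi[s,r),\tag{4.10}$$

$$\mathcal E_{r',r}(\pi)\le g(r',\pi(r'))+\kappa_\pi(r',r)\qquad\text{for all }r'\in[s,r).\tag{4.11}$$

*Proof.* We use the following observation. Let $\pi_T$ be polygonal paths through block labels that converge uniformly to $\pi$. For any $\eta>0$ and large $T$, the steps at which $\pi_T$ is near lie in the closed set $\{|\pi-\beta|\le\eta\}$. Hence the sum of $\chi$ along $\pi_T$, over time intervals converging to $[r',r]$, has limit superior at most $\kappa_\pi[r',r]$.

(a) Iterate (4.4) backward from $(r_T,y_T)$ to time $s_T$. There are at most $n$ steps, so the errors add up to $o(1)$. This bounds the levels from above. If $h_{r_T}(y_T)$ is bounded below, then the resulting polygonal paths have bounded energy, and the truncation at $\lambda$ plays no role. Pass to a limit path and use (S1).

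(b) Start from the blocks given by (S2) at $\pi(s)$, and iterate (4.6) along a line parallel to $\pi$.

(c) The sets $\{\beta=y\}$ are disjoint, so $\kappa_\pi=0$ for all but countably many constant paths $\pi\equiv y$. Take such a $y$ and a time $\tilde r\in(s,r)$ with $y<\beta(\tilde r)$. By (b), there are blocks converging to $(\tilde r,y)$ with $h\ge-o(1)$. They lie on the left of the interface, so $h^1=h$ there.

Iterate (4.5) backward from these blocks. As in (a), we obtain a limit path $\pi$ that ends at $(\tilde r,y)$. It satisfies $\pi(s)\le x$, because $h^1=-\infty$ on the right of the interface. Using $h^1\le h$, (S1) and (a), we get

$$\mathcal E_{s,\tilde r}(\pi)\le\psi(\pi(s))+\kappa_\pi[s,r),\qquad\mathcal E_{r'',\tilde r}(\pi)\le g(r'',\pi(r''))+\kappa_\pi[r'',r)$$

for $r''\in(s,\tilde r)$. Extend $\pi$ by a constant, let $(\tilde r,y)\to(r,\beta(r))$, and pass to a limit path once more. Finally, let $r''\downarrow r'$ and use the upper semicontinuity of $g$. ∎

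## 5. The upper bound

We show that every limit point can be imitated by a plan that costs no more.

**Proposition 5.1.** *Let $(\beta,\kappa)$ be a limit point on $[0,1]$, starting from the state $(0,0)$. Then $J(\beta)\le\kappa[0,1]$.*

*Proof.* Extend $\beta$ by a constant to $[0,2]$, and define $g$ there by (4.9).

*Step 1. The outbreaks.* Enumerate the rational points $(t,y)$ with $g(t,y)>0$. For each of them in turn, take a maximizer $\pi$ in (4.9). Let $\sigma$ be the first time at which $\pi=\beta$. By maximality, $\pi$ is constant on $[0,\sigma]$, and we discard this part. Then

$$g(r,\pi(r))=\tfrac12\kappa_\pi[\sigma,r]-\mathcal E_{\sigma,r}(\pi)\qquad\text{for all }r\in[\sigma,t].\tag{5.1}$$

If the graph of $\pi$ meets none of the paths chosen before, it starts a new *tree* with root $(\sigma,\beta(\sigma))$. Otherwise, let $r_0$ be the last time at which it meets one of them. Replace $\pi$ up to time $r_0$ by that earlier path, and add the result to the tree of that path. Equation (5.1) still holds, with $\sigma$ now the root time of this tree.

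We obtain countably many disjoint trees. Let the $j$th tree have the root $(\sigma_j,\beta(\sigma_j))$. Let $B_j$ be the set of times $r$ such that $(r,\beta(r))$ belongs to it, and put $\Delta_j=\frac12\kappa(B_j)$. The sets $B_j$ are disjoint, so $\sum_j\Delta_j<\infty$. By (5.1) and $g\ge0$, we have $g\le\Delta_j$ on the $j$th tree, and this tree lies in the closed set

$$P_j=\Big\{(r,y):\ r\ge\sigma_j,\ |y-\beta(\sigma_j)|\le\sqrt{2\Delta_j(r-\sigma_j)}\Big\}.$$

Fix $\eta>0$, and call a tree *large* if $\Delta_j>\eta$. The number $N_\eta$ of large trees satisfies $\eta N_\eta\to0$ as $\eta\to0$. We claim that

$$r\le1\text{ and }g(r,y)>\eta\quad\Longrightarrow\quad(r,y)\in P_j\text{ for some large tree }j.\tag{5.2}$$

Indeed, $g(r',y')\ge g(r,y)-d_{r'-r}(y,y')$ for $r'>r$. So $(r,y)$ is a limit of rational points at which $g>\eta$. These points lie in large trees, and (5.2) follows.

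*Step 2. The runs.* Given $\varepsilon>0$, choose $m$ such that $\beta$ oscillates by at most $\varepsilon$ on intervals of length $1/m$. The *checkpoints* are the multiples of $1/m$ in $[0,1]$ and the root times of the large trees. We build a plan by going through the checkpoints $t$ in increasing order. Let $F$ denote the front of the links chosen so far.

If $\beta(t)>F(t)$, take the path $\pi$ of Proposition 4.3(c) that ends at $(t,\beta(t))$. Since $\pi(0)\le0$, there is a last time $r$ with $\pi(r)\le F(r)$. Add the run

$$r'\mapsto\max_{[r,\,r'\wedge t]}\pi,\qquad r'\in[r,1].$$

In either case, the front at time $t$ is now at least $\beta(t)$. If $t=\sigma_j$ for a large tree, we then add the outbreak of height $\Delta_j$ with base $(t,\beta(t))$.

Let us bound the price of the run added at checkpoint $t$. On $(r,t)$, the path $\pi$ lies strictly to the right of the previous front. That front already includes the outbreaks of all large trees with $\sigma_j<t$. So (5.2) gives $g(r',\pi(r'))\le\eta$ for $r'\in(r,t)$. By (4.11), the price is at most

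$$\mathcal E_{r,t}(\pi)\le\eta+\kappa(B),\qquad B=\{r'\in(r,t):\pi(r')=\beta(r')\}.$$

At the times in $B$, the curve $\beta$ is strictly to the right of the previous front, but not to the right of the new one. Hence the sets $B$ of different runs are disjoint. They are also disjoint from the sets $B_j$ of the large trees, since the $j$th tree lies in $P_j$.

The outbreak of the $j$th tree has the price $2\Delta_j=\kappa(B_j)$. So the total price is at most $\kappa[0,1]+\eta(m+1+N_\eta)$. The final front is nondecreasing and at least $\beta$ at all checkpoints, hence at least $\beta-\varepsilon$ everywhere. Let $\eta\to0$ and then $\varepsilon\to0$. ∎

## 6. The lower bound

### 6.1. Two moves

We say that events $A_T\in\mathcal F_{s_TT}$ *force* a state if every sequence $\omega_T\in A_T$ has this state at $s_T$. An estimate that holds for every such sequence holds uniformly on $A_T$.

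Assume that $s_T\to s<1$, that $A_T$ forces $(x,\psi)$, and that $\mathbf P[A_T]\ge e^{-\lambda(p_0+o(1))}$. We say that a state is *reached at time $t$ for the price $p$* if there are grid times $t_T\to t$ and events $A'_T\subset A_T\cap G_{t_T}$ in $\mathcal F_{t_TT}$ that force it and satisfy

$$\mathbf P[A'_T]\ge e^{-\lambda(p+o(1))}\,\mathbf P[A_T].\tag{6.1}$$

We always take $K>p_0+p$ in Lemma 4.1.

In both moves, we find events $B_T\in\mathcal F_{t_TT}$ with $\mathbf P[B_T\mid\mathcal F_{s_TT}]\ge e^{-\lambda(p+o(1))}$ on $A_T$. We then put

$$A'_T=A_T\cap B_T\cap G_{t_T}\cap\{\kappa_T[s_T,t_T)\le p+\eta_T\}.$$

If $\eta_T\to0$ slowly enough, then (6.1) follows from (4.3) and Lemma 4.1. Every limit point of a sequence in $A'_T$ satisfies $\kappa[s,t]\le p$. It remains to identify the state at $t_T$.

**Lemma 6.1** (Advance). *Let $t\in(s,1]$ and $x'\ge x$, and assume that $p:=-\Phi_{t-s}(x')\ge0$. Then the state $(x',\Phi^+_{t-s})$ is reached at time $t$ for the price $p$.*

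*Proof.* Take any grid times $t_T\to t$, and let $B_T=\{b^T(t_T)\ge x'\}$. By (2.2), (2.5) and (4.8), this event has the required conditional probability.

Let $(\beta,\kappa)$ be a limit point, and let $\pi$ be the path of Proposition 4.3(c) that ends at $(t,\beta(t))$. Since $\beta(t)\ge x'$, (4.10) gives

$$-p\le-\kappa_\pi[s,t)\le\psi(\pi(s))-\mathcal E_{s,t}(\pi)\le\Phi_{t-s}(\beta(t))\le-p.$$

So equality holds throughout. Thus $\beta(t)=x'$, the path $\pi$ is affine and optimal in (4.7), and $\kappa=\kappa_\pi$ has total mass $p$ and no atom at $t$.

We show next that the cost $\kappa$ does not raise the level anywhere. Let $g_0$ be defined as $g$, but with $\kappa=0$. Thus $g_0(r,\cdot)=\Phi^+_{r-s}$ for $r>s$. Put

$$D=\sup(g-g_0)<\infty,\qquad\varphi(r)=\psi(\pi(s))-\mathcal E_{s,r}(\pi),\qquad\ell(r)=\varphi(r)+\kappa[s,r],$$

and let $\ell(r-)=\varphi(r)+\kappa[s,r)$. Since $\pi$ is optimal, $\varphi(r)=\Phi_{r-s}(\pi(r))$ for $r>s$. Hence $g_0(r,\pi(r))=\varphi(r)^+$. As $\varphi(t)=-p$, (4.11) says that

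$$\ell(r)\le g(r,\pi(r))\le\varphi(r)^++D.\tag{6.2}$$

Let $r$ be in the support of $\kappa$, so that $\pi(r)=\beta(r)$. If $r>s$, then (4.10), applied to the path that ends at $(r,\beta(r))$, gives $\ell(r-)\ge0$. For $r=s$, this is clear. Since also $\ell(r-)\ge\varphi(r)$, we get

$$\ell(r-)\ge\varphi(r)^+\qquad\text{on the support of }\kappa.\tag{6.3}$$

Now take any path $\pi'$ in (4.9). If it does not meet $\beta$ at a time in the support of $\kappa$, its value is at most $g_0$. Otherwise, let $r_1\le r_2$ be the first and the last such time. Since $\pi$ is affine, the energy of $\pi'$ on $[r_1,r_2]$ is at least $e_0:=\varphi(r_1)-\varphi(r_2)$. Moreover,

$$\kappa[r_1,r_2]=\ell(r_2)-\ell(r_1-)+e_0.$$

By (6.3) and (6.2), the value accumulated by $\pi'$ up to time $r_2$ is at most

$$\varphi(r_1)^++\tfrac12\kappa[r_1,r_2]-e_0\le\tfrac12\ell(r_2)+\tfrac12\big(\varphi(r_1)^+-e_0\big)\le\varphi(r_2)^++\tfrac12D.$$

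After time $r_2$, its excess over $g_0$ cannot increase. Hence $D\le D/2$, and so $g=g_0$. By Proposition 4.3(a), condition (S1) holds for the new state.

Taking $r=s$ in (6.2) now shows that $\kappa$ has no atom at $s$. Distinct lines through a given point $(s,y')$ are disjoint after time $s$. So all but countably many of them carry no mass of $\kappa$. Proposition 4.3(b) therefore gives (S2) for the continuous function $\Phi^+_{t-s}$. ∎

The second move exploits the heavy tail of $Q$. By Lemma 2.3, the product of the two types loses a part of its mean, and this loss can only be explained by large values.

**Lemma 6.2** (Outbreak). *If $\psi$ is continuous and $\Delta>0$, then the state $(x,\psi+\Delta\mathbf 1_{\{x\}})$ is reached at time $s$ for the price $2\Delta$.*

*Proof.* Let $y_T\to x$ be blocks. By continuity, $\psi(x)=0$, and $0\le\Phi_\tau(x)\to0$ as $\tau\to0$. By (4.8) and a diagonal argument, we can choose grid times $t_T>s_T$, with $t_T-s_T\to0$ slowly, such that the following holds. Writing $U(k)+iV(k)=Z^{t_TT}_{s_TT}(k)$, we have

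$$U(k)=e^{o(\lambda)},\qquad V(k)=e^{o(\lambda)},$$

uniformly on $A_T$ and for $k$ in block $y_T$.

We work on $A_T$ and condition on $\mathcal F_{s_TT}$. Let $N=\bar Z_{t_T}(y_T)$ and $w=\mathbf E[N]$. Since the types are ordered, Lemma 2.3 gives

$$\mathbf E[\operatorname{Im}N^2]\le\frac2{L^2}\sum_{j<l}U(j)V(l),\qquad\text{whereas}\qquad\operatorname{Im}w^2=\frac2{L^2}\sum_{j,l}U(j)V(l).$$

Both sums run over sites of the block. Hence $\mathbf E[\operatorname{Im}N^2]\le(1-\theta)\operatorname{Im}w^2$ for some deterministic $\theta=e^{-o(\lambda)}\le1/2$.

Put $R=e^{\lambda\Delta}$ and $q(y)=Q_y(E_1\cap(R,\infty))$. By Theorem 0(c), $\mathbf E[q(N)]=q(w)$. If $|y|^2\le\theta R^2/8$, then (2.1) gives

$$\Big(1-\frac\theta4\Big)\frac{\operatorname{Im}y^2}{\pi R^2}\le q(y)\le\Big(1+\frac\theta4\Big)\frac{\operatorname{Im}y^2}{\pi R^2}.$$

This applies to $y=w$ for large $T$. With $\Omega=\{|N|^2>\theta R^2/8\}$, we obtain

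$$\mathbf E[q(N);\Omega]\ge\frac{\theta\operatorname{Im}w^2}{2\pi R^2}=e^{-\lambda(2\Delta+o(1))}.$$

On the other hand, $\mathbf P[\Omega]\le e^{-\lambda(2\Delta-o(1))}$ by (2.3), and $q(N)\le\operatorname{Re}N/|N|$ by (2.2). So, for each $\eta>0$, the part of $\Omega$ on which $\operatorname{Re}N<e^{\lambda(\Delta-\eta)}$ contributes negligibly to the expectation. Hence, if $\eta'_T\to0$ slowly enough, the event

$$B_T=\{h^1_{t_T}(y_T)\ge\Delta-\eta'_T\}$$

has conditional probability at least $e^{-\lambda(2\Delta+o(1))}$.

For a limit point, we have $t=s$ and $\beta(s)=x$, and $\kappa$ is an atom of mass at most $2\Delta$. So $g(s,\cdot)\le\psi+\Delta\mathbf 1_{\{x\}}$, and (S1) follows from Proposition 4.3(a). Condition (S2) follows from Proposition 4.3(b) for $y\ne x$, and from the definition of $B_T$ for $y=x$. ∎

### 6.2. Carrying out a plan

**Proposition 6.3.** *Consider a plan with front $F$ and price $p$, and let $\varepsilon>0$. Let $D_T\in\mathcal F_{\delta T}$ be events with $\liminf\mathbf P[D_T]>0$. Then*

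$$\mathbf P\big[D_T\cap\{b^T\ge F-\varepsilon\}\big]\ge e^{-\lambda(p+o(1))}.$$

*Proof.* Fix $K>p$ in Lemma 4.1. Choose a partition $0=t_0<\dots<t_m=1$ that contains all base times of the plan. By (G1), we can take it so fine that, for large $T$, both $F$ and $b^T$ oscillate by at most $\varepsilon/3$ on each of its intervals, on the event $G_1$.

Start with $A_T=D_T\cap G_\delta\cap\{c_0\le\eta_T\}$, where $\eta_T\to0$ slowly. By (4.3) and Lemma 4.1, $\liminf\mathbf P[A_T]>0$. By Proposition 4.3, these events force the state $(0,0)$ at $s_T=\delta$.

Suppose that we have reached at time $t_j$ a state $(x_j,\psi)$ with $\psi$ continuous and $x_j\ge F(t_j)$. If the plan has outbreaks with base time $t_j$, apply Lemma 6.2 with the largest of their heights. Next, let $\Phi=\Phi_{t_{j+1}-t_j}$ be computed from the current state. Let $\xi\ge x_j$ be the zero of $\Phi$ in $[x_j,\infty)$. Apply Lemma 6.1 with the time $t_{j+1}$ and the target

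$$x_{j+1}=\max(\xi,F(t_{j+1})).$$

If $x_{j+1}=\xi$, this move is free. Otherwise, let $\gamma$ be the first link of the plan with $\gamma(t_{j+1})=F(t_{j+1})$. By the condition on the bases, its base time is at most $t_j$.

We claim that $\gamma$ is a run. After an outbreak of height $\Delta$ at time $t_i$, the profile at each later time $t$ is at least $\Delta-d_{t-t_i}(\cdot,x_i)$. Hence $\xi\ge x_i+\sqrt{2\Delta(t_{j+1}-t_i)}$. As $x_i\ge F(t_i)$, the point $\xi$ is at least the value at $t_{j+1}$ of every outbreak of the plan with base time at most $t_j$. This proves the claim.

Since $x_j\ge\gamma(t_j)$ and the profile is nonnegative, the price of the move is at most

$$d_{t_{j+1}-t_j}(x_{j+1},x_j)\le\mathcal E_{t_j,t_{j+1}}(\gamma).$$

So the prices of all moves add up to at most $p$. We take the last grid time equal to $1$. Then the final event is contained in $G_1$, and on it $b^T(t_j)\to x_j\ge F(t_j)$ uniformly, for every $j$. Hence $b^T\ge F-\varepsilon$ on this event for large $T$. ∎

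## 7. Proofs of the main results

### 7.1. Proof of Theorem 1

Let $J_0(f)$ be the infimum of the prices of plans with $F\ge f$. Thus $J(f)=\lim_{\varepsilon\downarrow0}J_0(f-\varepsilon)$.

**Lemma 7.1.** *If $f$ is a barrier with $f(0)<0$, then $J_0(f+\varepsilon)\to J(f)$ as $\varepsilon\downarrow0$. In particular, $J(f)=J_0(f)$.*

*Proof.* There is an $s_0>0$ such that $f+\varepsilon\le0$ on $[0,s_0]$ for all small $\varepsilon$. Put $\eta=\sqrt{2\varepsilon}\le1$. Take a plan with $F\ge f-\varepsilon$, multiply all its links by $1+\eta$, and add the run $2\eta\min(t/s_0,1)$.

Where $F\ge\eta$, the new front is at least $F+2\varepsilon$. Where $F<\eta$, we have $f+\varepsilon\le2\eta$. So the new front is at least $f+\varepsilon$ everywhere, and

$$J_0(f+\varepsilon)\le(1+\eta)^2J_0(f-\varepsilon)+2\eta^2/s_0.\qquad∎$$

We now prove part (a). Let $0<p<\inf_{\bar\Gamma}J$, and take $K>p$ in Lemma 4.1. The event

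$$\{b^T\in\Gamma\}\cap G_1\cap\{\kappa_T[0,1)\le p\}$$

is empty for large $T$. Otherwise, there would be a limit point with $\beta\in\bar\Gamma$ and $\kappa[0,1]\le p$, contradicting Proposition 5.1. So (4.3) and Lemma 4.1 give the upper bound.

If $f\in\Gamma^\circ$, then $f-2\varepsilon\in\Gamma$ for some $\varepsilon>0$. Since $\Gamma$ is increasing, the lower bound follows by applying Proposition 6.3 to plans with $F\ge f-\varepsilon$.

In part (b), the upper bound follows from (a), because $J$ is monotone. The lower bound follows from Proposition 6.3, applied to plans with $F\ge f+\varepsilon$, and from Lemma 7.1. ∎

### 7.2. Proof of Corollary 1.2

Take $\lambda=\log\log T$.

Assume that $J(f)>1$, and fix $\varepsilon>0$ with $J(f-\varepsilon)>1$. Let $T_k=\rho^k$, where $\rho>1$. Apply Theorem 1(b), Lemma 4.1 with $K=2$, and the Borel–Cantelli lemma. Almost surely, for all large $k$, the event $G_1$ holds for $T_k$, and $b^{T_k}\ge f-\varepsilon$ fails. If $\rho$ is close enough to $1$, then (G1) gives $\|b^T-b^{T_k}\|_\infty\le\varepsilon$ for $T\in[T_{k-1},T_k]$. So $b^T\ge f$ fails for all large $T$.

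Assume that $J(f)<1$. Let $T_k=k^k$, so that $\lambda\sim\log k$ and $T_{k-1}\le\delta T_k$ for large $k$. Put

$$q_k=\mathbf P[b^{T_k}\ge f\mid\mathcal F_{T_{k-1}}].$$

Then $\mathbf P[q_k<1/k]\to0$. Otherwise, along a subsequence, Proposition 6.3 with $D_{T_k}=\{q_k<1/k\}$ and Lemma 7.1 would give $1/k\ge k^{-J(f)-o(1)}$. Hence the sum of $q_k$ over $2^j\le k<2^{j+1}$ exceeds $1/4$ with probability tending to $1$, and so $\sum_kq_k=\infty$ almost surely. By the conditional Borel–Cantelli lemma, $b^{T_k}\ge f$ infinitely often.

It remains to compute two values of $J$. Given a plan, let $D$ be the sum of the heights of its outbreaks. Let $\mathcal E(s,t)$ be the total energy of its runs in $[s,t]$. Following the bases backward shows that $F(t)$ is at most a sum of increments of distinct links over disjoint subintervals of $[0,t]$. By the Cauchy–Schwarz inequality, for $\theta\in[0,1)$,

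$$F(t)\le\sqrt{2t\big(D+\mathcal E(\theta t,t)\big)}+\sqrt{2\theta t\,\mathcal E(0,1)}.\tag{7.1}$$

Let $f(1)=x>0$ and $f=-\infty$ elsewhere. Then (7.1) with $\theta=0$ gives $J(f)\ge x^2/2$, and a linear run attains this value. This proves (1.3); the statement on the limit inferior follows by symmetry.

Finally, let $f_\varepsilon(t)=\sqrt{2t}$ on $[\varepsilon,1]$ and $f_\varepsilon=-\infty$ elsewhere. Since $J(xf_\varepsilon)=x^2J(f_\varepsilon)$ for $x>0$, the limit superior in (1.4) equals $J(f_\varepsilon)^{-1/2}$. One outbreak of height $1$ at the origin shows that $J(f_\varepsilon)\le2$.

Conversely, let $\eta\in(0,1)$, and suppose that a plan of price at most $2-2\eta$ satisfies $F\ge f_\varepsilon$. Then $D\le1-\eta$ and $\mathcal E(0,1)\le2$. If $\theta>0$ is small enough, depending only on $\eta$, then (7.1) gives

$$\mathcal E(\theta t,t)\ge\eta/2\qquad\text{for all }t\in[\varepsilon,1].$$

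Summing over $t=1,\theta,\theta^2,\dots$ contradicts $\mathcal E(0,1)\le2$ once $\varepsilon$ is small. Hence $J(f_\varepsilon)\to2$, which proves (1.4). ∎

## References

[1] Aizenman, M. and Warzel, S. (2015). On the ubiquity of the Cauchy distribution in spectral problems. *Probab. Theory Related Fields* **163** 61–87.

[2] Blath, J., Döring, L. and Etheridge, A. (2011). On the moments and the interface of the symbiotic branching model. *Ann. Probab.* **39** 252–290.

[3] Blath, J., Hammer, M. and Ortgiese, M. (2016). The scaling limit of the interface of the continuous-space symbiotic branching model. *Ann. Probab.* **44** 807–866.

[4] Blath, J. and Ortgiese, M. (2020). The symbiotic branching model: duality and interfaces. arXiv:2002.02825.

[5] Das, S., Dauvergne, D. and Virág, B. (2024). Upper tail large deviations of the directed landscape. arXiv:2405.14924.

[6] Dawson, D. A. and Perkins, E. A. (1998). Long-time behavior and coexistence in a mutually catalytic branching model. *Ann. Probab.* **26** 1088–1138.

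[7] Etheridge, A. M. and Fleischmann, K. (2004). Compact interface property for symbiotic branching. *Stochastic Process. Appl.* **114** 127–160.

[8] Hammer, M. and Ortgiese, M. (2015). The infinite rate symbiotic branching model: from discrete to continuous space. arXiv:1508.07826.

[9] Klenke, A. and Mytnik, L. (2010). Infinite rate mutually catalytic branching. *Ann. Probab.* **38** 1690–1716.

[10] Klenke, A. and Mytnik, L. (2012). Infinite rate mutually catalytic branching in infinitely many colonies: construction, characterization and convergence. *Probab. Theory Related Fields* **154** 533–584.

[11] Klenke, A. and Oeler, M. (2010). A Trotter-type approach to infinite rate mutually catalytic branching. *Ann. Probab.* **38** 479–497.

[12] Letac, G. (1977). Which functions preserve Cauchy laws? *Proc. Amer. Math. Soc.* **67** 277–286.

[13] Mytnik, L. (1998). Uniqueness for a mutually catalytic branching model. *Probab. Theory Related Fields* **112** 245–253.

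[14] Schilder, M. (1966). Some asymptotic formulas for Wiener integrals. *Trans. Amer. Math. Soc.* **125** 63–85.

[15] Strassen, V. (1964). An invariance principle for the law of the iterated logarithm. *Z. Wahrsch. Verw. Gebiete* **3** 211–226.

[16] Tribe, R. (1995). Large time behavior of interface solutions to the heat equation with Fisher–Wright white noise. *Probab. Theory Related Fields* **102** 289–311.
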